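\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Convergence rates for nonlocal Dirichlet boundary conditions]{Sharp convergence rates for diffusion with nonlocal Dirichlet boundary conditions on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

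\begin{abstract}
We consider Brownian motion in an open set $\Omega\subset\R^d$ which is returned to the interior whenever it hits the boundary. The set may be unbounded and irregular; we only assume that the bottom $\lambda_1$ of its Dirichlet spectrum is positive. We prove the sharp bound $Cdmn^2$ for the mixing time, where $m$ is the maximal expected exit time, $n$ is the mixing time of the chain of return points and $C$ is an absolute constant. If the return distribution does not depend on the boundary point, we show that the spectral gap $\gamma$ always satisfies
\[
\frac{c}{d^2}\,\lambda_1\leq\gamma\leq\Big(1+C\,\frac{\log (2d)}{d}\Big)\lambda_1 .
\]
As $d\to\infty$, the infimum of $\gamma/\lambda_1$ is asymptotic to $32\pi^2/d^2$ and the supremum tends to $1$. The ball with return to its center asymptotically minimizes $\gamma$ among all sets of given volume and all return distributions.
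\end{abstract}

\maketitle

\section{Introduction}

Among the Markov processes described by Feller \cite{feller} are the \emph{instantaneous return processes}. A particle diffuses in an open set $\Omega\subset\R^d$ and, on hitting the boundary at $\xi$, starts afresh from a point with distribution $\mu(\xi,\cdot)$. For the associated parabolic equation, this amounts to the nonlocal Dirichlet boundary condition
\begin{equation}\label{eq.bc}
u(\xi)=\int_\Omega u(x)\,\mu(\xi,dx)\qquad\text{for }\xi\in\partial\Omega .
\end{equation}
The qualitative theory is well developed. On bounded domains, convergence to equilibrium at some exponential rate was proved in \cite{akk,bp09,gk07,gk13}. Kunze \cite{kunze} constructed the semigroup on unbounded domains and gave conditions for convergence, without a rate. In this article we ask how fast the convergence is, and which features of $\Omega$ and $\mu$ determine the speed.

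This question has mostly been studied when $\mu(\xi,\cdot)=\nu$ does not depend on $\xi$. For Brownian motion on an interval, the spectral gap $\gamma$ then equals the second Dirichlet eigenvalue, whatever $\nu$ is \cite{llr,kw1}. If a large drift is added, the gap can stay bounded while the first Dirichlet eigenvalue $\lambda_1$ tends to infinity \cite{kw2,benari}. In several dimensions, Ben-Ari and Pinsky \cite{bp07} computed the gap for special $\nu$, and showed that $\gamma>\lambda_1$ for Brownian motion provided the eigenvalue responsible for the gap is real. They asked how $\gamma$ compares with the Dirichlet eigenvalues in general. The difficulty is that the generator is not self-adjoint and may have nonreal eigenvalues \cite{llr}. Enclosures for these, depending on a square integrable density of $\nu$, are given in \cite{klpt}. For $d\geq2$, we know of no earlier bound on $\gamma/\lambda_1$, from either side, that is valid for all $\Omega$ and $\nu$. We prove both bounds and determine the best constants asymptotically as $d\to\infty$.\smallskip

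We now fix the setting. Let $(B_t)$ be Brownian motion with generator $\Delta$ and let $\tau$ be its exit time from $\Omega$. The letters $c$ and $C$ denote positive \emph{absolute} constants, which may change from line to line. In particular, they never depend on $d$.

\begin{hyp}\label{h.domain}
The set $\varnothing\neq\Omega\subset\R^d$ is open and $m\coloneqq\sup_{x\in\Omega}\E_x\tau<\infty$.
\end{hyp}

An equivalent condition is that the bottom $\lambda_1$ of the spectrum of the Dirichlet Laplacian on $\Omega$ is positive. More precisely, Vogt \cite{vogt} proved the first of the estimates
\begin{equation}\label{eq.torsion}
1\leq\lambda_1m\leq\frac d8+C\sqrt d,\qquad\qquad m\leq\frac{r_\Omega^2}{2d}.
\end{equation}
The second is due to Talenti \cite{talenti}. It concerns sets of finite volume, and $r_\Omega$ is the radius of a ball with the same volume as $\Omega$.

For probability measures we write $\|\alpha-\beta\|_\TV\coloneqq\sup_A|\alpha(A)-\beta(A)|$.

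\begin{hyp}\label{h.mu}
We are given a Borel probability kernel $\mu$ from $\partial\Omega$ to $\Omega$ and an integer $n\geq1$ such that the kernel $P(x,A)\coloneqq\E_x\mu(B_\tau,A)$ satisfies
\[
\|P^n(x,\cdot)-P^n(y,\cdot)\|_\TV\leq\tfrac12\qquad\text{for all }x,y\in\Omega .
\]
\end{hyp}

Thus $n$ bounds the mixing time of the successive return points. If $\mu$ is constant, we may take $n=1$. Another sufficient condition is given in Corollary~\ref{c.tight}. Some assumption is needed, as one sees from two disjoint balls each of which returns the particle to itself.

Under these hypotheses the return process $X$ has an invariant probability measure $\pi$, see Section~\ref{s.semigroup}. We put
\[
\rho(t)\coloneqq\sup_{x\in\Omega}\|\P_x(X_t\in\cdot\,)-\pi\|_\TV,\qquad
\gamma\coloneqq\liminf_{t\to\infty}\frac{-\log\rho(t)}{t}.
\]
On smooth bounded domains and for constant $\mu$, the number $\gamma$ is the spectral gap studied in \cite{bp07,bp09}. Here are our main results.

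\begin{thm}\label{t.mix}
Assume Hypotheses \ref{h.domain} and \ref{h.mu}. Then
\[
\rho(t)\leq2\exp\Big(-\frac{c\,t}{d\,m\,n^2}\Big)\qquad\text{for all }t>0 .
\]
\end{thm}

\begin{thm}\label{t.gap}
Assume Hypothesis \ref{h.domain} and let $\mu(\xi,\cdot)=\nu$ for all $\xi\in\partial\Omega$.
\begin{enumerate}[(a)]
\item We have
\[
\frac{c}{d^2}\,\lambda_1\leq\gamma\leq\Big(1+C\,\frac{\log(2d)}{d}\Big)\lambda_1 .
\]
\item As $d\to\infty$, with infima taken over all such pairs $(\Omega,\nu)$ in dimension $d$,
\[
\inf\gamma m\sim\frac{4\pi^2}{d},\qquad
\inf\frac{\gamma}{\lambda_1}\sim\frac{32\pi^2}{d^2},\qquad
\inf\gamma r_\Omega^2\to8\pi^2 .
\]
In the last infimum, $\Omega$ has finite volume. All three are asymptotically attained when $\Omega$ is a ball and $\nu$ is the Dirac measure at its center.
\item As $d\to\infty$, the supremum of $\gamma/\lambda_1$ over all such pairs tends to $1$.
\end{enumerate}
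\end{thm}

In fixed dimension, the gap is thus comparable to $\lambda_1$, regardless of the shape of $\Omega$ and of the choice of $\nu$. By \eqref{eq.torsion}, Theorem~\ref{t.mix} also gives the dimension-free bound $Cn^2r_\Omega^2$ for the mixing time, and the last formula in (b) is an asymptotic Faber--Krahn inequality for the gap. The order $dmn^2$ in Theorem~\ref{t.mix} cannot be improved, see Examples~\ref{ex.ball} and~\ref{ex.rows}. We do not determine the best constants in (a) for fixed $d\geq2$, and we do not know whether the logarithm is needed.\smallskip

For constant $\mu$, the obstacle to fast convergence is that the exit time may be almost deterministic, so that the process is almost periodic. The lower bounds on $\gamma$ rest on the principle that no open set measures time with relative precision better than order $d^{-1/2}$. We prove two versions of it. The first is the estimate $\|t\Delta e^{t\Delta}\|_{L^\infty\to L^\infty}\leq6\sqrt d$ for the Dirichlet Laplacian on an arbitrary open set (Theorem~\ref{t.heat}). Bounds with an unspecified dependence on $d$ are known from \cite{ouhabaz,cco}, and weighted energy estimates for time derivatives of heat kernels go back to \cite{grigoryan}; the point here is the order $\sqrt d$. We combine this estimate with Mineka's coupling \cite{mineka,lindvall}. Other couplings were used for the one-dimensional problem in \cite{kw1,benari}. The second version (Lemma~\ref{l.clock}) has a sharp constant and adapts the Chapman--Robbins inequality \cite{cr} from statistics. For the upper bound, we show that only polynomially many (in $d$) Dirichlet eigenvalues can lie noticeably below $\gamma$.\smallskip

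Section~\ref{s.semigroup} introduces the semigroup, and Section~\ref{s.heat} contains the heat kernel estimate. Theorem~\ref{t.mix} is proved in Section~\ref{s.mix}. In Section~\ref{s.char} we relate $\gamma$ to the zeros of a holomorphic function, which we use for the sharp lower bound in Section~\ref{s.lower} and for the upper bound in Section~\ref{s.upper}. The examples in Section~\ref{s.ex} complete the proof of Theorem~\ref{t.gap}.

\section{The return semigroup}\label{s.semigroup}

We write $q_t(y)\coloneqq(4\pi t)^{-d/2}e^{-|y|^2/4t}$ for the Gaussian kernel and $\alpha g\coloneqq\int g\,d\alpha$ for a measure $\alpha$ and a function $g$. The Dirichlet semigroup
\[
T_0(t)g(x)\coloneqq\E_x[g(B_t);\tau>t]
\]
has a kernel with $0\leq p_t(x,y)\leq q_t(y-x)$. On $L^2(\Omega)$ we have $T_0(t)=e^{-tH}$, where $H$ is the self-adjoint realization of $-\Delta$ with form domain $H^1_0(\Omega)$. For bounded Borel functions $g$, put
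\[
G(z)g\coloneqq\int_0^\infty e^{zt}T_0(t)g\,dt,\qquad
\varphi_z(x)\coloneqq\E_xe^{z\tau}=1+zG(z)\one(x).
\]
As $\|G(0)\|=m$, these are well defined for $\Re z<1/m$, and
\begin{equation}\label{eq.neumann}
G(z)=\sum_{k\geq0}z^kG(0)^{k+1}\quad\text{and}\quad\E_xe^{a\tau}\leq\frac1{1-am}
\end{equation}
for $|z|<1/m$ and $0\leq a<1/m$.

Now assume Hypothesis~\ref{h.mu}. The process $X$ is the concatenation of \emph{excursions}. The $j$-th excursion is a Brownian motion started at $Y_{j-1}$ and run until it leaves $\Omega$, where $Y_0\coloneqq X_0$. We denote its duration by $\tau_j$. If $\xi$ is its exit point, then $Y_j$ is drawn from $\mu(\xi,\cdot)$. Thus $(Y_j)$ is a Markov chain with kernel $P$, and
\begin{equation}\label{eq.chain}
\|P^j(x,\cdot)-P^j(y,\cdot)\|_\TV\leq2^{-\lfloor j/n\rfloor}.
\end{equation}
We denote its unique invariant probability measure by $\nu$. If $\mu$ is constant, this agrees with the notation of Theorem~\ref{t.gap}.

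Under $\P_\nu$ the sequence $(\tau_j)$ is stationary and strictly positive, so its sum diverges almost surely. The function $x\mapsto\P_x(\sum_j\tau_j<\infty)$ is invariant under $P$, hence constant, hence zero. Therefore $T(t)g(x)\coloneqq\E_xg(X_t)$ is a Markovian semigroup. We set
\[
S(t)\coloneqq\P_\nu(\tau>t),\qquad M\coloneqq\E_\nu\tau\leq m,\qquad\pi g\coloneqq M^{-1}\nu G(0)g .
\]
The following fact is well known, cf.\ \cite{bp09}.

\begin{lem}
The probability measure $\pi$ is invariant for $T$.
\end{lem}

\begin{proof}
Let $s>0$, $g\in C_b(\Omega)$ and $u\coloneqq\int_0^\infty e^{-st}T(t)g\,dt$. Then $u=G(-s)g+v$ with $v(x)\coloneqq\E_x[e^{-s\tau_1}u(Y_1)]$. The Markov property gives $sG(0)G(-s)g=G(0)g-G(-s)g$ and $sG(0)v=Pu-v$. Hence $sG(0)u=G(0)g+Pu-u$. Integration against $\nu$ yields $s\pi u=\pi g$. The claim follows from uniqueness of Laplace transforms and right continuity of the paths.
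\end{proof}

\begin{rem}
If $\Omega$ is Dirichlet regular and $\mu$ is weakly continuous, then $T$ is the semigroup constructed in \cite{kunze} for the Laplacian. Indeed, for $g\geq0$ the function $u$ above is the smallest positive solution of $u=G(-s)g+v$, and thus the smallest bounded positive solution of $su-\Delta u=g$ subject to \eqref{eq.bc}. This property characterizes the resolvent in \cite[Theorem~1.3(b)]{kunze}.
\end{rem}

\section{Time regularity of the Dirichlet heat kernel}\label{s.heat}

\begin{thm}\label{t.heat}
Let $\Omega\subset\R^d$ be any open set and $K\coloneqq6\sqrt d$. For $x\in\Omega$ and $t,h>0$ we have
\begin{equation}\label{eq.heat}
\|p_{t+h}(x,\cdot)-p_t(x,\cdot)\|_{L^1(\Omega)}\leq\frac{Kh}{t}.
\end{equation}
\end{thm}

\begin{proof}
Along an exhaustion of $\Omega$ by smooth bounded open sets, the heat kernels increase to that of $\Omega$. We may therefore assume that $\Omega$ is smooth and bounded, and that $x=0$. Abbreviate $p=p_t(0,y)$ and $q=q_t(y)$. By scaling, it suffices to show that $\|\partial_tp\|_{L^1}\leq2\sqrt d$ at $t=3$. Since $T_0$ is contractive on $L^1(\Omega)$, this norm decreases in $t$, so it is enough to prove the bound at some $t\in[2,3]$.

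The function $v\coloneqq p/q$ is smooth on $(0,\infty)\times\overline\Omega$, takes values in $[0,1]$, vanishes on $\partial\Omega$ and satisfies
\begin{equation}\label{eq.v}
q\,\partial_tv=\operatorname{div}(q\nabla v)+\nabla q\cdot\nabla v .
\end{equation}
In what follows, space integrals are taken over $\Omega$. For a smooth function $W=W(y)$, integration by parts and $\partial_tq=\Delta q$ give
\[
\frac{d}{dt}\int qWv^2=-2\int qW|\nabla v|^2+\int qv^2\Delta W .
\]
Put $I(t)\coloneqq\int q|\nabla v|^2$ and $J(t)\coloneqq\int q|y|^2|\nabla v|^2$. The choices $W=1$ and $W=|y|^2$ yield
\begin{equation}\label{eq.IJ}
\int_1^3I\,dt\leq\frac12,\qquad\int_1^3J\,dt\leq3d .
\end{equation}
Also $\partial_tv$ vanishes on $\partial\Omega$. Hence \eqref{eq.v} implies
\[
I'=\int\partial_tq\,|\nabla v|^2-2\int q|\partial_tv|^2+2\int\partial_tv\,\nabla q\cdot\nabla v .
\]
Using $\partial_tq\leq q|y|^2/(4t^2)$, $|\nabla q|=q|y|/(2t)$ and Young's inequality, we obtain
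\[
I'+\int q|\partial_tv|^2\leq\frac{J}{2t^2}.
\]
By \eqref{eq.IJ} there is $t_1\in[1,2]$ with $I(t_1)\leq1/2$. Integrating over $[t_1,3]$, we find $t\in[2,3]$ with $\int q|\partial_tv|^2\leq(1+3d)/2\leq2d$. Moreover, $\int_{\R^d}|\partial_tq|^2/q=d/(2t^2)$. At this time $t$, the Cauchy--Schwarz inequality gives
\[
\|\partial_tp\|_{L^1}\leq\int|\partial_tq|+\int q|\partial_tv|\leq\sqrt{d/8}+\sqrt{2d}\leq2\sqrt d.\qedhere
\]
\end{proof}

The order $\sqrt d$ is already attained for $\Omega=\R^d$. By the Markov property at time $t/2$, the estimate improves itself to
\begin{equation}\label{eq.relative}
\|p_{t+h}(x,\cdot)-p_t(x,\cdot)\|_{L^1(\Omega)}\leq\frac{2Kh}{t}\,\P_x(\tau>t/2).
\end{equation}
We also note that $S$ is locally Lipschitz on $(0,\infty)$ by \eqref{eq.heat}. Thus $\tau$ has a density under $\P_\nu$.

\section{The mixing time}\label{s.mix}

Throughout this section we assume Hypotheses \ref{h.domain} and \ref{h.mu}. We will couple two copies of $X$ by first matching their return points and then removing the time lag between them. Since $\nu$ may be concentrated close to the boundary, typical excursions may be far shorter than $m$. We therefore begin by selecting suitable time scales.

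Fix $\eps\coloneqq1/40$ and $N\coloneqq6n$. Choose $a>0$ with $\E_\nu(\tau-a)^+=\eps M$. Then $a\geq M/2$, and the Markov property at time $a$ gives $\eps M\leq mS(a)$. Let $b$ be a point at which $t^2S(t)$ attains its maximum over $(0,a]$. Then
\begin{equation}\label{eq.scales}
S(b/2)\leq4S(b),\qquad\Big(\frac ab\Big)^2\frac{M}{S(b)}\leq\frac{M}{S(a)}\leq\frac m\eps .
\end{equation}

\begin{lem}\label{l.lag}
Let $\sigma_N\coloneqq\tau_1+\dots+\tau_N$. Then $\P_\nu(\sigma_N>Na/\eps)\leq2\eps$ and $\P_\pi(\sigma_N>3Na)\leq3\eps$.
\end{lem}

\begin{proof}
The first estimate is Markov's inequality. By the definition of $\pi$, we have $\P_\pi(\tau_1>a)=M^{-1}\E_\nu(\tau-a)^+=\eps$. Likewise, the event $E\coloneqq\{\tau_2+\dots+\tau_N>2Na\}$ satisfies
\[
M\,\P_\pi(E)=\E_\nu[\tau_1;E]\leq\E_\nu(\tau_1-a)^++a\,\P_\nu(E).
\]
On $E$ we have $\sum_{j=2}^N(\tau_j-a)^+>Na$, whence $\P_\nu(E)\leq\eps M/a$. Thus $\P_\pi(E)\leq2\eps$.
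\end{proof}

Next, put $h_0\coloneqq b/(16K)$ and
\[
\theta(y)\coloneqq\Big(\P_y(\tau>b)-\tfrac18\P_y(\tau>b/2)\Big)^+ .
\]
Then $0\leq\theta\leq1$, and $\bar\theta\coloneqq\nu\theta\geq S(b)/2$ by \eqref{eq.scales}.

\begin{lem}\label{l.mineka}
Let $y\in\Omega$ and $0<h\leq h_0$. Two excursions from $y$ can be coupled so that they lead to the same return point and their durations differ by $h$, $-h$ and $0$ with probabilities $\theta(y)/2$, $\theta(y)/2$ and $1-\theta(y)$, respectively.
\end{lem}

\begin{proof}
Let $\kappa$ be the law of $(\tau_1,Y_1)$ under $\P_y$. By \eqref{eq.relative}, the measure with density $p_b(y,\cdot)\wedge p_{b+h}(y,\cdot)$ has mass at least $\theta(y)$. Let $\alpha$ be its multiple of mass $\theta(y)$. Denote by $\kappa_0$ and $\kappa_1$ the laws of $(b+\tau_1,Y_1)$ and $(b+h+\tau_1,Y_1)$ under $\P_\alpha$. The Markov property gives $\kappa_0\leq\kappa$ and $\kappa_1\leq\kappa$.

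With probability $\theta(y)$, draw $(t,y')$ from the normalization of $\kappa_0$ and let a fair coin decide which excursion lasts $t$ and which lasts $t+h$. Otherwise, draw one pair for both from the normalization of $\kappa-(\kappa_0+\kappa_1)/2$. Both marginals equal $\kappa$. Finally, sample the paths from their conditional laws.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.mix}]
It suffices to show that $\rho(t_0)\leq1/4$ for $t_0=CK^2n^2m$. Indeed, the distance between any two transition probabilities is then at most $1/2$ at time $t_0$, so that $\rho(t)\leq2^{-\lfloor t/t_0\rfloor}$. We couple a copy $X$ started at $x\in\Omega$ with a copy $X'$ started from $\pi$.\smallskip

\emph{Step 1.} Run $X$ for $N$ excursions. This takes a time $\sigma$ with $\E\sigma\leq Nm$. By \eqref{eq.chain}, we can change the return point $Y_N$ on an event of probability at most $\eps$ so that it has law $\nu$. We continue with the modified process, whose subsequent return points form a stationary chain. Run $X'$ independently up to time $\sigma$. Then $X'_\sigma$ has law $\pi$.\smallskip

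\emph{Step 2.} Run both processes through $N$ further excursions, counting the remainder of the current excursion of $X'$ as its first. By \eqref{eq.chain}, we can do so in such a way that the final return points agree with probability at least $1-\eps$. Let $\ell$ be the difference of the times at which these points are reached. By Lemma~\ref{l.lag}, $|\ell|\leq Na/\eps$ with probability at least $1-5\eps$.\smallskip

\emph{Step 3.} Suppose that the return points agree and that $0<|\ell|\leq Na/\eps$. Put $k\coloneqq\lceil|\ell|/h_0\rceil$ and $h\coloneqq|\ell|/k$. Then $h\leq h_0$ and $k\leq CKna/b$. Generate all further excursions by Lemma~\ref{l.mineka}. The return points continue to agree. At each coin toss, the lag makes one step of a simple symmetric random walk on $h\mathbb Z$, which starts at $\pm kh$. In all other cases, generate $X$ by the same rule with $h=h_0$, and let $X'$ equal $X$ if the two have already met and run independently otherwise.

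Let $Q\coloneqq C_1(Kna/b)^2$, where $C_1\geq1$ is an absolute constant to be chosen, and let $N'\coloneqq\lceil Q/\bar\theta\rceil$. Denote by $J$ the number of coin tosses during the first $N'$ excursions of Step~3, and by $\Sigma$ the sum of the values of $\theta$ at the starting points of these excursions of $X$. Then $Q\leq\E\Sigma=N'\bar\theta\leq2Q$. By \eqref{eq.chain}, the covariance of two summands which are $j$ steps apart is at most $2^{-\lfloor j/n\rfloor}\bar\theta$. Hence $\operatorname{Var}\Sigma\leq8nQ$. Moreover, $J-\Sigma$ is a sum of martingale differences, and $\E(J-\Sigma)^2\leq\E\Sigma\leq2Q$. Chebyshev's inequality yields
\[
\P(J<Q/2)\leq\frac{160n}{Q}\leq\frac{160}{C_1}.
\]
By the reflection principle, the walk avoids $0$ during its first $\lfloor Q/2\rfloor$ steps with probability at most $C/\sqrt{C_1}$. We fix $C_1$ so large that both probabilities are at most $\eps$. Once the lag vanishes, the two processes are at the same place at the same time, and we let them coincide from then on.\smallskip

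By \eqref{eq.scales}, the expected time that $X$ needs for Steps 1 and 2 and for these $N'$ excursions is at most
\[
Nm+(N+N')M\leq2Nm+4C_1K^2n^2\Big(\frac ab\Big)^2\frac{M}{S(b)}\leq CK^2n^2m .
\]
With a larger constant in the definition of $t_0$, this time exceeds $t_0$ with probability at most $\eps$. Altogether, the exceptional events have probability at most $10\eps=1/4$. As $X'_{t_0}$ has law $\pi$, we conclude that $\rho(t_0)\leq1/4$.
\end{proof}

\begin{rem}
Brownian motion entered the proof only through \eqref{eq.heat}. Hence Theorem~\ref{t.mix} holds, with $K^2$ in place of $d$, for every diffusion whose killed transition densities satisfy \eqref{eq.heat} with some constant $K\geq1$.
\end{rem}

For the Laplacian, we obtain the following quantitative counterpart of \cite[Theorem~1.3(e)]{kunze}. It requires no Lyapunov function and no continuity of $\mu$.

\begin{cor}\label{c.tight}
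Assume Hypothesis \ref{h.domain} and let $\Omega$ be connected. Suppose that $\mu(\xi,E)\geq\eta>0$ for a compact set $E\subset\Omega$ and all $\xi\in\partial\Omega$. Let $C_E$ be a Harnack constant for $E$, so that $\sup_Eu\leq C_E\inf_Eu$ for all positive harmonic functions $u$ on $\Omega$. Then
\[
\rho(t)\leq2\exp\Big(-\frac{c\,\eta^2t}{C_E^2\,d\,m}\Big).
\]
\end{cor}

\begin{proof}
Fix $y_0\in E$. As $P(\cdot,A)$ is harmonic, $P^2(x,\cdot)\geq\eta C_E^{-1}P(y_0,\cdot)$ for all $x\in\Omega$. Thus Hypothesis~\ref{h.mu} holds with $n=2\lceil C_E/\eta\rceil$.
\end{proof}

\section{The characteristic function}\label{s.char}

In Sections \ref{s.char} to \ref{s.upper} we assume that $\mu\equiv\nu$. Theorem~\ref{t.mix} and \eqref{eq.torsion} already give the lower bound in Theorem~\ref{t.gap}(a); in particular, $\gamma>0$. For finer information we use the function
\[
F(z)\coloneqq\nu G(z)\one=\int_0^\infty e^{zt}S(t)\,dt .
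\]
Note that $zF(z)=\E_\nu e^{z\tau}-1$. The connection between the zeros of $F$ and the spectrum is known from \cite{bp07,bp09}. We need the following two versions of it for general open sets.

\begin{lem}\label{l.renewal}
Let $a>0$ satisfy $\sup_x\E_xe^{a\tau}<\infty$. If $F(z)\neq0$ for $\Re z\leq a$, then $\gamma\geq a$.
\end{lem}

\begin{proof}
Let $f$ be the density of $\tau$ under $\P_\nu$, and let $U\coloneqq\sum_{j\geq0}f^{*j}$ be the renewal measure. We denote Laplace transforms by a hat. Put $b\coloneqq a+1$ and $k\coloneqq f-bS$. Then $e^{at}k$ is integrable, and $1-\hat k(s)=(s+b)F(-s)\neq0$ for $\Re s\geq-a$. By the Paley--Wiener theorem \cite[Theorem~2.4.1]{gls}, we have $1/(1-\hat k)=1+\hat r$ for a function $r$ such that $e^{at}r$ is integrable. Hence
\[
\hat U(s)=\frac1{sF(-s)}=\Big(1+\frac bs\Big)\big(1+\hat r(s)\big).
\]
As $b(1+\hat r(0))=1/M$, it follows that
\[
U=\frac{dt}{M}+U_1,\qquad U_1\coloneqq\delta_0+\Big(r(t)-b\int_t^\infty r\Big)dt,\qquad\int e^{at}\,|U_1|(dt)<\infty .
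\]
Let $|g|\leq1$. We have $\nu T(t)g=\int_{[0,t]}\nu T_0(t-s)g\,U(ds)$ and $\|T_0(t)\|=O(e^{-at})$. Therefore $\nu T(t)g-\pi g=O(e^{-at})$, uniformly in $g$. Finally,
\[
T(t)g(x)-\pi g=\E_x[g(B_t)-\pi g;\tau>t]+\E_x[\nu T(t-\tau)g-\pi g;\tau\leq t],
\]
which is $O(e^{-at})$ uniformly in $x$ and $g$.
\end{proof}

\begin{lem}\label{l.poles}
The function $1/F$ extends holomorphically from $\{\Re z<0\}$ to $\{\Re z<\gamma\}$. The spectrum of $H$ in $(0,\gamma)$ consists of zeros of $1/F$, and a zero of order $k$ is an eigenvalue of multiplicity at most $k$.
\end{lem}

\begin{proof}
For $\Re z<0$, put $R(z)g\coloneqq\int_0^\infty e^{zt}T(t)g\,dt$. By the definition of $\gamma$, the function $R$ extends to $\{\Re z<\gamma\}$, holomorphically in the operator norm except for a simple pole at $0$. For $\Re z<0$, the Markov property gives
\begin{equation}\label{eq.first}
R(z)g=G(z)g+\big(\nu R(z)g\big)\varphi_z,\qquad(z+1)G(z)\varphi_{-1}=\varphi_z-\varphi_{-1}.
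\end{equation}
Define
\[
w(z)\coloneqq\varphi_{-1}+(z+1)R(z)\varphi_{-1},\qquad D(z)\coloneqq1+(z+1)\,\nu R(z)\varphi_{-1}.
\]
Then \eqref{eq.first} implies $w(z)=D(z)\varphi_z$. Integrating against $\nu$, we get $D(z)(1-\nu\varphi_z)=1-\nu\varphi_{-1}$, that is,
\[
\frac1{F(z)}=-\frac{zD(z)}{F(-1)} .
\]
This proves the first assertion. For $g_1,g_2\in C_c(\Omega)$, we also obtain from \eqref{eq.first} that
\[
\langle(H-z)^{-1}g_1,g_2\rangle=\langle R(z)g_1,g_2\rangle-\frac{\nu R(z)g_1\,\langle w(z),g_2\rangle}{D(z)} .
\]
This identity extends to nonreal $z$ with $\Re z<\gamma$, and its right-hand side is meromorphic. By Stone's formula, the spectral measure of $H$ on $(0,\gamma)$ is carried by the zeros of $D$. At a zero of order $k$, the residue of the right-hand side is a sesquilinear form of rank at most $k$. Hence the eigenprojection has rank at most $k$.
\end{proof}

\section{The lower bound in high dimensions}\label{s.lower}

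The next lemma limits how precisely an exit time can hit a prescribed phase.

\begin{lem}\label{l.clock}
Along a sequence of dimensions $d\to\infty$, let $\Omega_d\subset\R^d$ satisfy Hypothesis~\ref{h.domain}, let $y_d\in\Omega_d$ and $\omega_d>0$, and let $\beta_d\to\beta\in(0,2\pi)$. Then
\[
\liminf_{d\to\infty}\,d\;\E_{y_d}\big[1-\cos(\omega_d\tau+\beta_d)\big]\geq(2\pi-\beta)^2 .
\]
\end{lem}

\begin{proof}
By scaling and translating, we may assume that $\omega_d=1$ and $y_d=0$. Put $Z\coloneqq e^{i(\tau+\beta_d)}$ and $V\coloneqq\E[1-\Re Z]=\frac12\E|Z-1|^2$. Passing to a subsequence, we may assume that $dV$ tends to a finite limit $V_\infty$.

Fix $0<t<2\pi-\beta$ and $\kappa>0$, and let $h\coloneqq\kappa t/\sqrt d$. For large $d$, the function $1-\cos(s+\beta_d)$ is bounded away from zero on $[0,t+h]$. Hence
\[
\eta\coloneqq\P(\tau\leq t+h)=O(1/d).
\]
Define $w(x)\coloneqq\E_xZ$ for $x\in\Omega_d$ and $w\coloneqq0$ elsewhere. Let $(\mathcal F_s)$ be the Brownian filtration. On $\{\tau>s\}$ we have $e^{is}w(B_s)=\E[Z\,|\,\mathcal F_s]$. Thus $|\E w(B_s)-e^{-is}\E Z|\leq2\eta$ for $s\leq t+h$, where $B$ is the Brownian motion without killing. As $\E Z\to1$ and $\eta=o(h)$, we find
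\begin{equation}\label{eq.signal}
|\E w(B_{t+h})-\E w(B_t)|=(1+o(1))\,h .
\end{equation}

On the other hand, let $\Lambda\coloneqq q_{t+h}(B_t)/q_t(B_t)-1$. Then $\E\Lambda=0$ and
\[
\E w(B_{t+h})-\E w(B_t)=\E\big[(w(B_t)-e^{-it})\Lambda\big].
\]
A Gaussian integral gives
\[
\E(1+\Lambda)^k=\Big[\Big(1+\frac ht\Big)^{k-1}\Big(1-(k-1)\frac ht\Big)\Big]^{-d/2}\longrightarrow e^{k(k-1)\kappa^2/4}
\]
for $k=2,4$. Hence $\|\Lambda\|_2^2\to e^{\kappa^2/2}-1$, and $\|\Lambda\|_4$ is bounded. On $\{\tau>t\}$ we have $|w(B_t)-e^{-it}|=|\E[Z-1\,|\,\mathcal F_t]|$. Using the Cauchy--Schwarz inequality on this event and H\"older's inequality on its complement, we obtain
\[
|\E w(B_{t+h})-\E w(B_t)|\leq\sqrt{2V}\,\|\Lambda\|_2+2\eta^{3/4}\|\Lambda\|_4 .
\]
Multiply by $\sqrt d$ and compare with \eqref{eq.signal}. This gives $\kappa^2t^2\leq2V_\infty(e^{\kappa^2/2}-1)$. Letting $\kappa\downarrow0$ and then $t\uparrow2\pi-\beta$ finishes the proof.
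\end{proof}

\begin{prop}\label{p.lower}
For every $0<A<4\pi^2$ there is $d_0$ such that $\gamma\geq A/(dm)$ for all $d\geq d_0$ and all pairs $(\Omega,\nu)$ in dimension $d$.
\end{prop}

\begin{proof}
By scaling we may assume that $m=1$. In view of \eqref{eq.neumann} and Lemma~\ref{l.renewal}, it suffices to show that $F$ has no zero with $\Re z\leq A/d$ when $d$ is large. Suppose that, along a sequence $d\to\infty$, there are pairs $(\Omega,\nu)$ with such a zero $z=a+i\omega$. By symmetry we may take $\omega\geq0$.

We have $0\leq\nu G(0)^{k+1}\one\leq M$ for all $k$. By \eqref{eq.neumann}, $F$ therefore has no zero in $\{|z|<1/2\}$. Since $\tau$ has a density, $|\E_\nu e^{z\tau}|<1$ for $z\neq0$ with $\Re z\leq0$. Consequently, $0<a\leq A/d$, and $\omega\geq1/3$ for large $d$.

We show that $\Im F(z)>0$. We have $\Im F(z)=\E_\nu\Psi(\tau)$, where
\[
\Psi(t)\coloneqq\int_0^te^{as}\sin(\omega s)\,ds .
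\]
With $\vartheta\coloneqq\arctan(a/\omega)\leq3a$, we compute
\[
|z|\Psi(t)=\cos\vartheta-e^{at}\cos(\omega t+\vartheta)\geq\big[1-\cos(\omega t+\vartheta)\big]-\frac{\vartheta^2}2-(e^{at}-1).
\]
Fix $\beta\in(0,\pi)$ with $(2\pi-\beta)^2>A(1+3\beta)$, and put $t_0\coloneqq\beta/\omega\leq3\beta$. By \eqref{eq.neumann}, we have for every $y\in\Omega$
\[
|z|\,\E_y\Psi(t_0+\tau)\geq\E_y\big[1-\cos(\omega\tau+\beta+\vartheta)\big]-\frac{\vartheta^2}{2}-\Big(\frac{e^{at_0}}{1-a}-1\Big).
\]
Lemma~\ref{l.clock} applies to every choice of the points $y$. Hence
\[
\liminf_{d\to\infty}\ \inf_{y\in\Omega}\ d\,|z|\,\E_y\Psi(t_0+\tau)\geq(2\pi-\beta)^2-A(1+3\beta)>0 .
\]
As $\Psi\geq0$ on $[0,t_0]$ and $S(t_0)>0$, the Markov property at time $t_0$ now yields $\E_\nu\Psi(\tau)>0$ for large $d$. This contradicts $F(z)=0$.
\end{proof}

\section{The upper bound}\label{s.upper}

By Lemma~\ref{l.poles}, every Dirichlet eigenvalue below $\gamma$ is a pole of $F$, while $F$ has no zeros to the left of $\gamma$. We will see that this leaves room for only a few poles. We first bound $F$ off the real axis, using exponential weights in the manner of Combes and Thomas \cite{ct}; see also \cite{vogt}.

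\begin{lem}\label{l.growth}
The function $F$ extends holomorphically to $\{|z|<2,\ \Im z\neq0\}$, and on this set
\[
|F(z)|\leq\Big(\frac{C}{|\Im z|}\Big)^{d/2+1}F(-1).
\]
\end{lem}

\begin{proof}
Fix such a $z$ and put $\beta\coloneqq|\Im z|/20$. Let $g\in L^2(\Omega)$ with $|g|\leq1$, and let $u\coloneqq(H-z)^{-1}g$. Given a bounded real function $\psi$ with Lipschitz constant $\beta$, the function $v\coloneqq e^{-\psi}u\in H^1_0(\Omega)$ satisfies $(H-z)v=e^{-\psi}g-Lv$, where
\[
\langle Lv,w\rangle\coloneqq\int\big(v\nabla\psi\cdot\nabla\bar w-\bar w\nabla\psi\cdot\nabla v-|\nabla\psi|^2v\bar w\big).
\]
The norm of $L\colon H^1_0\to H^{-1}$ is at most $2\beta$. The norm of $(H-z)^{-1}\colon H^{-1}\to H^1_0$ is at most $\sup_{\lambda\geq0}(\lambda+1)/|\lambda-z|\leq5/|\Im z|$. Hence
\[
\|e^{-\psi}u\|_2\leq\frac{10}{|\Im z|}\,\|e^{-\psi}g\|_2 .
\]
By truncation, this also holds for $\psi(y)\coloneqq\beta|y-x|$. For this weight,
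\[
\|e^{-\psi}\|_{L^2(\R^d)}^2\leq\Big(\frac{Cd}{\beta^2}\Big)^{d/2},\qquad
\|e^{\psi}q_d(\cdot-x)\|_{L^2(\R^d)}^2\leq\Big(\frac Cd\Big)^{d/2}.
\]
The first integral equals $d!\,(2\beta)^{-d}$ times the volume of the unit ball, and that volume is at most $(2\pi e/d)^{d/2}$. For the second, use $q_d\leq(4\pi d)^{-d/2}$ and $2\beta|y|\leq|y|^2/(8d)+8\beta^2d$. The Cauchy--Schwarz inequality now gives $|T_0(d)u(x)|\leq(C/|\Im z|)^{d/2+1}$. Since
\[
u=\int_0^de^{zs}T_0(s)g\,ds+e^{zd}T_0(d)u,
\]
we conclude that $\|u\|_\infty\leq(C/|\Im z|)^{d/2+1}$.

The measure $\alpha\coloneqq\nu G(-1)$ is absolutely continuous and has mass $F(-1)$. Let $g_j$ be the indicator function of $\{x\in\Omega:|x|<j\}$, and put
\[
F_j(z)\coloneqq\alpha g_j+(z+1)\,\alpha(H-z)^{-1}g_j .
\]
These functions are holomorphic on both half-discs and satisfy the asserted bound. For $\Re z<0$ they converge to $F$, by the resolvent identity. Vitali's theorem finishes the proof.
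\end{proof}

\begin{prop}\label{p.upper}
We have $\gamma\leq\big(1+C\log(2d)/d\big)\lambda_1$.
\end{prop}

\begin{proof}
By scaling, it suffices to show that $\gamma>1$ implies $1\leq(1+C\log(2d)/d)\lambda_1$. So let $\gamma>1$. By Lemma~\ref{l.poles}, $F$ is meromorphic and has no zeros in $\{\Re z<1\}$. Put
\[
u(z)\coloneqq\log\frac{|F(z)|}{F(-1)} .
\]

\emph{Step 1: a two-sided bound for $u$.} On the disc $|z+1|<1/2$ we have $|F(z)|\leq F(-1/2)\leq2F(-1)$, by the resolvent identity. Harnack's inequality for $\log2-u$ gives $u(-1+i/4)\geq-C$.

By Lemma~\ref{l.growth}, $u$ is harmonic on the rectangle $Q\coloneqq(-3/2,1)\times(0,1/2)$, and $u(z)\leq Cd\log(C/\Im z)$ there. A point $z\in Q$ at distance $r$ from $\partial Q$ can be joined to $-1+i/4$ by a Harnack chain of at most $C\log(2/r)$ discs which stay at distance at least $cr$ from $\partial Q$. On these discs, $Cd\log(C/r)-u$ is a positive harmonic function. Harnack's inequality thus gives $|u(z)|\leq Cd\,r^{-p}$ with an absolute exponent $p$. Put $\eps\coloneqq1/(4d)$. As $u(\bar z)=u(z)$, we obtain
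\begin{equation}\label{eq.twosided}
|u(x+iy)|\leq Cd\,|y|^{-p}\qquad\text{for }-1\leq x\leq1-\eps,\ 0<|y|\leq\eps .
\end{equation}

\emph{Step 2: counting the poles.} We use a harmonic analogue of the almost analytic extensions in \cite{hs}. Choose $\chi_0\in C_c^\infty(-1,1-\eps)$ with $\chi_0\geq0$ and $\chi_0=1$ on $[0,1-2\eps]$, whose derivatives of order $j$ are $O(\eps^{-j})$. Fix a cutoff function $\zeta\in C_c^\infty(-1,1)$ which equals $1$ near $0$, and an integer $N\geq p/2$. Define
\[
\chi(x+iy)\coloneqq\zeta(y/\eps)\sum_{j=0}^N\frac{(-1)^j}{(2j)!}\,\chi_0^{(2j)}(x)\,y^{2j}.
\]
The Laplacian of the sum telescopes, and we find $|\Delta\chi|\leq C\eps^{-2}(|y|/\eps)^{2N}$. In the sense of distributions, $-\Delta u$ is $2\pi$ times the counting measure of the poles of $F$. By Lemma~\ref{l.growth}, all poles in the support of $\chi$ are real. Let $k$ be the number of eigenvalues of $H$ in $(0,1-2\eps]$, counted with multiplicity. Lemma~\ref{l.poles} and \eqref{eq.twosided} give
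\[
2\pi k\leq-\int u\,\Delta\chi\,dx\,dy\leq Cd\,\eps^{-1-p}\leq(2d)^C .
\]

\emph{Step 3.} Let $\lambda_1\leq\lambda_2\leq\dots$ be the min-max values of $H$. By Lemma~\ref{l.poles}, $H$ has no essential spectrum below $1$, whence $\lambda_{k+1}\geq1-2\eps$. If $k=0$, we are done. Otherwise we use the inequality
\[
\lambda_{k+1}\leq\Big(1+\frac4d\Big)k^{2/d}\lambda_1
\]
of Cheng and Yang \cite{cy}. It is proved there for bounded domains, where connectedness plays no role, and it extends to all open sets by exhaustion. Thus
\[
1\leq\Big(1-\frac1{2d}\Big)^{-1}\Big(1+\frac4d\Big)(2d)^{2C/d}\lambda_1 ,
\]
which implies the claim.
\end{proof}

\section{Examples}\label{s.ex}

\begin{example}\label{ex.ball}
Let $\Omega$ be the unit ball and $\nu=\delta_0$. Then $m=1/(2d)$. Denote by $j_1<j_2<\dots$ the positive zeros of the Bessel function $J_{d/2-1}$. Solving the radial equation and using the product formula and Rayleigh's sums \cite[Chapter~XV]{watson}, we have
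\[
\E_0e^{z\tau}=\prod_{k}\Big(1-\frac z{j_k^2}\Big)^{-1},\qquad\sum_kj_k^{-2}=\frac1{2d},\qquad\sum_kj_k^{-4}=\frac1{2d^2(d+2)} .
\]
Moreover, $\lambda_1=j_1^2\sim d^2/4$, so that $\sum_kj_k^{-6}=O(d^{-5})$. With $z=2d\zeta$, it follows that
\[
\log\E_0e^{z\tau}=\zeta+\frac{\zeta^2}{d+2}+O(d^{-2})
\]
uniformly for $|\zeta|\leq7$. By Rouch\'e's theorem, this function takes the value $2\pi i$ at a point $\zeta=2\pi i+4\pi^2/d+O(d^{-2})$. The corresponding $z$ is a zero of $F$. By Lemma~\ref{l.poles},
\[
\gamma\leq\Re z=8\pi^2+O(1/d).
\]
\end{example}

\begin{example}\label{ex.qsd}
Let $\Omega$ be a ball and let the density of $\nu$ be the normalized ground state, a case treated in \cite{bp07}. Then $S(t)=e^{-\lambda_1t}$, so that $F(z)=1/(\lambda_1-z)$ has no zeros. Lemma~\ref{l.renewal} applies to every $a<\lambda_1$ and gives $\gamma\geq\lambda_1$.
\end{example}

\begin{proof}[Proof of Theorem \ref{t.gap}]
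Part (a) follows from Theorem~\ref{t.mix} with $n=1$, from \eqref{eq.torsion} and from Proposition~\ref{p.upper}. In (b), the three lower bounds follow from Proposition~\ref{p.lower} and \eqref{eq.torsion}, and Example~\ref{ex.ball} gives the matching upper bounds. Part (c) follows from (a) and Example~\ref{ex.qsd}.
\end{proof}

Our last example shows that the factor $n^2$ in Theorem~\ref{t.mix} is needed as well.

\begin{example}\label{ex.rows}
Let $L$ be a large integer. Let $\Omega$ be a union of balls $U_{j,i}$ with disjoint closures, where $L\leq j\leq2L$ and $1\leq i\leq j$, and where $U_{j,i}$ has radius $(L/j)^{1/2}$. Then $m=1/(2d)$. We call the balls with first index $j$ the $j$-th \emph{row}. From the boundary of $U_{j,i}$ the particle jumps to the center of $U_{j,i+1}$ if $i<j$. If $i=j$, it jumps to the center of the first ball in a uniformly chosen row.

From any starting point, the chain of return points enters a new row within $2L$ steps. The sum of six independent row lengths takes each integer value in $[7L,11L]$ with probability at least $c/L$. Hence, for every $x$, the measure $P^{11L}(x,\cdot)$ gives mass at least $c/L^2$ to the center of each ball $U_{j,i}$ with $i\leq L$. Thus Hypothesis~\ref{h.mu} holds with $n\leq CL$.

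By the formulas in Example~\ref{ex.ball}, the time needed to pass through any row has mean $Lm$ and variance at most $4Lm^2/d$. Let $E$ be the union of the balls with $i\leq j/4$. Then $\pi(E)\leq1/4$. Start the process at the center of $U_{L,1}$, and put $k\coloneqq\lfloor c_0dL\rfloor$ and $t\coloneqq(k+1/8)Lm$, where $c_0$ is a small absolute constant. By Chebyshev's inequality, with probability at least $3/4$ the process has completed $k$ rows at time $t$ and is still in the first quarter of the next row. Therefore $\rho(t)\geq1/2$, although $t\geq c\,dmn^2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{akk} W.~Arendt, S.~Kunkel and M.~Kunze, \emph{Diffusion with nonlocal boundary conditions}, J. Funct. Anal. 270 (2016), 2483--2507.

\bibitem{benari} I.~Ben-Ari, \emph{Coupling for drifted Brownian motion on an interval with redistribution from the boundary}, Electron. Commun. Probab. 19 (2014).

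\bibitem{bp07} I.~Ben-Ari and R.~G. Pinsky, \emph{Spectral analysis of a family of second-order elliptic operators with nonlocal boundary condition indexed by a probability measure}, J. Funct. Anal. 251 (2007), 122--140.

\bibitem{bp09} I.~Ben-Ari and R.~G. Pinsky, \emph{Ergodic behavior of diffusions with random jumps from the boundary}, Stochastic Process. Appl. 119 (2009), 864--881.

\bibitem{cco} G.~Carron, T.~Coulhon and E.~M. Ouhabaz, \emph{Gaussian estimates and $L^p$-boundedness of Riesz means}, J. Evol. Equ. 2 (2002), 299--317.

\bibitem{cr} D.~G. Chapman and H.~Robbins, \emph{Minimum variance estimation without regularity assumptions}, Ann. Math. Statist. 22 (1951), 581--586.

\bibitem{cy} Q.-M. Cheng and H.~Yang, \emph{Bounds on eigenvalues of Dirichlet Laplacian}, Math. Ann. 337 (2007), 159--175.

\bibitem{ct} J.~M. Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973), 251--270.

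\bibitem{feller} W.~Feller, \emph{Diffusion processes in one dimension}, Trans. Amer. Math. Soc. 77 (1954), 1--31.

\bibitem{gk07} I.~Grigorescu and M.~Kang, \emph{Ergodic properties of multidimensional Brownian motion with rebirth}, Electron. J. Probab. 12 (2007), 1299--1322.

\bibitem{gk13} I.~Grigorescu and M.~Kang, \emph{Markov processes with redistribution}, Markov Process. Related Fields 19 (2013), 497--520.

\bibitem{grigoryan} A.~Grigor'yan, \emph{Upper bounds of derivatives of the heat kernel on an arbitrary complete manifold}, J. Funct. Anal. 127 (1995), 363--389.

\bibitem{gls} G.~Gripenberg, S.-O. Londen and O.~Staffans, \emph{Volterra Integral and Functional Equations}, Cambridge University Press, 1990.

\bibitem{hs} B.~Helffer and J.~Sj\"ostrand, \emph{\'Equation de Schr\"odinger avec champ magn\'etique et \'equation de Harper}, in: Schr\"odinger Operators, Lecture Notes in Phys. 345, Springer, 1989, 118--197.

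\bibitem{kw1} M.~Kolb and A.~W\"ubker, \emph{On the spectral gap of Brownian motion with jump boundary}, Electron. J. Probab. 16 (2011), 1214--1237.

\bibitem{kw2} M.~Kolb and A.~W\"ubker, \emph{Spectral analysis of diffusions with jump boundary}, J. Funct. Anal. 261 (2011), 1992--2012.

\bibitem{klpt} D.~Krej\v{c}i\v{r}\'{\i}k, V.~Lotoreichik, K.~Pankrashkin and M.~Tu\v{s}ek, \emph{Spectral analysis of the multidimensional diffusion operator with random jumps from the boundary}, J. Evol. Equ. 21 (2021), 1651--1675.

\bibitem{kunze} M.~C. Kunze, \emph{Diffusion with nonlocal Dirichlet boundary conditions on unbounded domains}, Studia Math. 253 (2020), 1--38.

\bibitem{llr} Y.~J. Leung, W.~V. Li and Rakesh, \emph{Spectral analysis of Brownian motion with jump boundary}, Proc. Amer. Math. Soc. 136 (2008), 4427--4436.

\bibitem{lindvall} T.~Lindvall, \emph{Lectures on the Coupling Method}, Wiley, 1992.

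\bibitem{mineka} J.~Mineka, \emph{A criterion for tail events for sums of independent random variables}, Z. Wahrsch. Verw. Gebiete 25 (1973), 163--170.

\bibitem{ouhabaz} E.~M. Ouhabaz, \emph{Gaussian estimates and holomorphy of semigroups}, Proc. Amer. Math. Soc. 123 (1995), 1465--1474.

\bibitem{talenti} G.~Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\bibitem{vogt} H.~Vogt, \emph{$L_\infty$-estimates for the torsion function and $L_\infty$-growth of semigroups satisfying Gaussian bounds}, Potential Anal. 51 (2019), 37--47.

\bibitem{watson} G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
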